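\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\bPhi}{\bar\Phi}

\begin{document}

\title{Sharp and nominal false discovery rate control\\ for pairwise comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comparisons of several populations are often made by applying the Benjamini--Hochberg procedure to all pairwise $t$-tests. For $m$ independent tests with $m_0$ true null hypotheses, the false discovery rate of this procedure is at most $\alpha m_0/m$. We determine exactly when this bound extends to pairwise comparisons, and to any other family of two-sided $t$-tests in a normal linear model. It holds for all means if and only if the product of the two smallest critical values is at least the error degrees of freedom times the largest absolute correlation between contrasts. In particular, at the 5\% level it fails in every one-way layout with at least three groups and eleven error degrees of freedom. With known variance, the worst-case ratio of the false discovery rate to the bound tends to $1+\frac12\log 2$ as first the level decreases and then the number of groups increases. For the weaker bound $\alpha$ our answer is partial. We prove it under the condition above and, with known variance, at all levels below a threshold that depends only on the number of groups.
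\end{abstract}

\section{Introduction}

A routine step in an analysis of variance is to decide which pairs of group means differ. When there are many groups, the decisions are often made with the step-up procedure of \citet{bh1995}, which we refer to as BH. Its usual guarantee is that the false discovery rate (FDR), the expected proportion of rejections that are erroneous, satisfies
\begin{equation}\label{eq:sharp}
\FDR\le \alpha\, m_0/m ,
\end{equation}
where $\alpha$ is the level, $m$ is the number of hypotheses and $m_0$ is the number that are true. However, this guarantee was derived for independent tests, and two comparisons that share a group are dependent.

\citet{by2001} extended \eqref{eq:sharp} to statistics with positive regression dependence, and showed that it holds under any dependence if the right side is multiplied by $\sum_{r\le m}1/r$. They noted that pairwise comparisons of normal means do not satisfy their dependence condition, and posed the validity of BH in this case as an open question. The simulations of \citet{wjt1999} support its use. \citet{yekutieli2008} developed modified procedures, and verified the inequality of \citet{simes1986}, which is the case $m_0=m$ of \eqref{eq:sharp}, for a range of balanced layouts. Recently, \citet{zhang2026} proved the Simes inequality at the 5\% level for three arbitrarily correlated two-sided normal tests.

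There are also negative results for two-sided normal tests. \citet{reiner2007} found that \eqref{eq:sharp} can fail when null and non-null statistics are strongly correlated, and \citet{dobriban2026} constructed a factor model in which the FDR exceeds $\alpha$. In these examples the means and correlations of the statistics are chosen freely. In a one-way layout, all $k(k-1)/2$ statistics are determined by $k$ independent sample means and a variance estimate.

In this article we separate two properties, each required to hold for all values of the means:
\begin{description}
\item[Sharp control:] $\FDR\le\alpha m_0/m$;
\item[Nominal control:] $\FDR\le\alpha$.
\end{description}
Sharp control is the conclusion of the theorems of \citet{bh1995} and \citet{by2001}. It is also what justifies raising the level when $m_0/m$ is known to be small.

In Section 2 we give a necessary and sufficient condition for sharp control, valid for every family of two-sided $t$-tests in a normal linear model, every sample size and every level. In Section 3 we apply it to pairwise comparisons, and find that sharp control at the 5\% level fails in all but the smallest experiments, balanced or not. In Section 4 we quantify the largest possible failure at small levels, and prove nominal control at such levels uniformly over the sample sizes. We do not settle nominal control at conventional levels for general layouts. This remaining question is discussed in Section 5.

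\section{A criterion for sharp control}

\subsection{Model and error rates}

Let $Y\sim N_d(\eta,\sigma^2I)$, and let $S$ be independent of $Y$ with $\nu S^2/\sigma^2\sim\chi^2_\nu$, where $\nu$ is a positive integer. We write $\nu=\infty$ for the known variance case $S=\sigma$. Let $u_1,\ldots,u_m$ be unit vectors, no two of them parallel, with $m\ge2$. The hypothesis $H_e:u_e^\top\eta=0$ is tested with $T_e=u_e^\top Y/S$. The largest absolute correlation between the contrasts is
\[
\rho=\max_{e\ne f}|u_e^\top u_f|<1 .
\]
Without loss of generality we take $\sigma=1$.

For $\alpha\in(0,1)$, define critical values $c_1>\cdots>c_m>0$ by $\Pr(|t_\nu|\ge c_r)=r\alpha/m$, where $t_\nu$ has the $t$-distribution and $t_\infty$ is standard normal. Let $R$ be the largest $r$ such that at least $r$ statistics satisfy $|T_e|\ge c_r$, with $R=0$ if there is no such $r$. BH rejects the hypotheses with $|T_e|\ge c_R$, and there are exactly $R$ of them. The FDR is $\E[V/\max(R,1)]$, where $V$ is the number of true hypotheses rejected. The directional FDR also counts in $V$ each rejection for which $T_e$ and $u_e^\top\eta$ have opposite signs.

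Let $R_e\ge1$ be the value of $R$ when $|T_e|$ is replaced by $\infty$, so that $R\le R_e$. If $H_e$ is rejected then $|T_e|\ge c_R\ge c_{R_e}$. Conversely, if $|T_e|\ge c_{R_e}$ then $R=R_e$ and $H_e$ is rejected. This gives the standard decomposition
\begin{equation}\label{eq:decomp}
\FDR=\sum_{e:\,H_e\text{ true}}\E\left[\frac{1(|T_e|\ge c_{R_e})}{R_e}\right].
\end{equation}

\subsection{Sufficiency}

The usual way to bound a term of \eqref{eq:decomp} is to show that $R_e$ tends to increase with $|T_e|$. Here two effects compete. A large $|T_e|$ is evidence that $S$ is small, which enlarges every other statistic. It also shifts the numerators of correlated statistics, possibly toward zero. The following result identifies when the first effect is strong enough.

\begin{theorem}\label{thm:suff}
Let $\nu<\infty$, and define
\[
K=1+\sum_{r=2}^m\frac{1(c_{r-1}c_m<\rho\nu)}{r}.
\]
For every $\eta$, the FDR is at most $K\alpha m_0/m$ and the directional FDR is at most $K\alpha(m+m_0)/(2m)$. In particular, these bounds hold with $K=1$ if $c_{m-1}c_m\ge\rho\nu$.
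\end{theorem}

With $K=1$ the directional bound is the one obtained for independent statistics by \citet{by2005}. The proof uses the conditioning of \citet{fl2022} and the summation by parts of \citet{by2001}. In place of monotonicity of $R_e$, which may fail, it uses a reflection about each critical value.

\begin{proof}
Fix $e$, and let $Y^\perp=Y-(u_e^\top Y)u_e$. Write $u_e^\top Y=L\sin\Psi$ and $\sqrt\nu S=L\cos\Psi$, with $L>0$ and $|\Psi|<\pi/2$, so that $T_e=\sqrt\nu\tan\Psi$. We condition on $(L,Y^\perp)$. With $\theta=u_e^\top\eta$, the conditional density of $\Psi$ is proportional to $\cos^{\nu-1}(\psi)\exp(\theta L\sin\psi)$. The other statistics become functions of $\psi$,
\[
T_f(\psi)=\sqrt\nu\,\frac{\rho_f\sin\psi+W_f}{\cos\psi},\qquad \rho_f=u_e^\top u_f,\quad W_f=u_f^\top Y^\perp/L ,
\]
and therefore so does $R_e$. Define $\psi^*\in[0,\pi/2)$ by $\tan\psi^*=\rho\sqrt\nu/c_m$. We first show that
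\begin{equation}\label{eq:reflect}
R_e(\psi)\le R_e(\psi')\quad\text{whenever } 0\le\psi\le\psi'<\pi/2\text{ and }\psi+\psi'\ge2\psi^* .
\end{equation}
Let $c\ge c_m$ and $\gamma=c/\sqrt\nu$. Then $|T_f(\psi)|\ge c$ if and only if, for some sign $s=\pm1$, the function $h(\psi)=\gamma\cos\psi-s\rho_f\sin\psi$ satisfies $h(\psi)\le sW_f$. With $\bar\psi=(\psi+\psi')/2$,
\[
h(\psi')-h(\psi)=-2\sin\left(\frac{\psi'-\psi}{2}\right)\left(\gamma\sin\bar\psi+s\rho_f\cos\bar\psi\right)\le0,
\]
because $\gamma\tan\bar\psi\ge\rho\ge|\rho_f|$. Every critical value reached by $|T_f|$ at $\psi$ is thus reached at $\psi'$, which proves \eqref{eq:reflect}.

Let $P_0$ be the conditional law of $\Psi$ when $\theta=0$, and let $\psi_r=\arctan(c_r/\sqrt\nu)$, so that $P_0(\Psi\ge\psi_r)=r\alpha/(2m)$. Let $A_r=\{\psi:R_e(\psi)\ge r\}$. Summation by parts gives
\begin{align*}
\frac{2m}{\alpha}\,\E_0\left[\frac{1(T_e\ge c_{R_e})}{R_e}\right]
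&=\sum_{r=1}^mP_0(A_r\setminus A_{r+1}\mid\Psi\ge\psi_r)\\
&=1+\sum_{r=2}^m\{P_0(A_r\mid\Psi\ge\psi_r)-P_0(A_r\mid\Psi\ge\psi_{r-1})\}
=1+\sum_{r=2}^m\frac{D_r}{r},
\end{align*}
where $D_r=P_0(A_r\mid\psi_r\le\Psi<\psi_{r-1})-P_0(A_r\mid\Psi\ge\psi_{r-1})\le1$.

Suppose $c_{r-1}c_m\ge\rho\nu$, which is equivalent to $\psi_{r-1}\ge\psi^*$. Let $U$ be distributed as $\psi_{r-1}-\Psi$ given $\psi_r\le\Psi<\psi_{r-1}$, and $U'$ as $\Psi-\psi_{r-1}$ given $\Psi\ge\psi_{r-1}$. The density of $P_0$ is nonincreasing on $[0,\pi/2)$, and the second conditioning event is at least as probable as the first. Hence $\Pr(U'\le x)\le\Pr(U\le x)$ for all $x$, and the variables can be coupled so that $U'\ge U$. Applying \eqref{eq:reflect} to $\psi_{r-1}-U$ and $\psi_{r-1}+U'$ gives $D_r\le0$. It follows that
\begin{equation}\label{eq:oneside}
\E_0\left[1(T_e\ge c_{R_e})/R_e\right]\le K\alpha/(2m).
\end{equation}

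If $\theta<0$, the conditional density of $\Psi$ relative to $P_0$ is $e^{\theta L\sin\psi}/\E_0[e^{\theta L\sin\Psi}]$. The denominator is at least one by Jensen's inequality, so the ratio is at most one for $\psi\ge0$. Therefore \eqref{eq:oneside} also holds when $\theta<0$. The same argument applies to the event $T_e\le-c_{R_e}$ when $\theta\ge0$. Each true hypothesis contributes two such terms to either error rate, and each false hypothesis contributes one to the directional FDR. Averaging over $(L,Y^\perp)$ and summing completes the proof.
\end{proof}

\subsection{Necessity}

The condition $c_{m-1}c_m\ge\rho\nu$ involves only one pair of contrasts and two critical values, so it might appear to be crude. In fact it cannot be weakened for any family of contrasts. Below we use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:nec}
Let $\nu\le\infty$. If $c_{m-1}c_m<\rho\nu$, then there is an $\eta$ with $m_0=1$ and $\FDR>\alpha/m$.
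\end{theorem}

The idea is to make all but one of the hypotheses so clearly false that a failure to reject any of them is a rare event. Conditional on this event, the data concentrate at its point nearest to the mean. At that point the statistic of the true hypothesis has absolute value $\rho\nu/c_m$.

\begin{proof}
Choose $e$ and $f$ attaining $\rho$, let $\Pi$ be the plane spanned by $u_e$ and $u_f$, and let $J=\{g\ne e:u_g\in\Pi\}$. After changing signs, we may choose coordinates on $\Pi$ such that $u_e=(1,0)$ and $u_g=(\cos\omega_g,\sin\omega_g)$ for $g\in J$, where $0<\omega_g<\pi$ and $\omega_f=\omega:=\arccos\rho$. By the definition of $\rho$, every $g\in J$ other than $f$ has $2\omega\le\omega_g\le\pi-\omega$.

Let $\eta=\delta(0,1)+\lambda w$, where $\delta>0$ and $w\in\Pi^\perp$ satisfies $u_g^\top w\ne0$ for all $u_g\notin\Pi$. For large $\lambda$ only $H_e$ is true. As $\lambda\to\infty$, the statistics with $u_g\notin\Pi$ diverge in absolute value. By bounded convergence, the FDR tends to the value $Q(\delta)$ obtained by setting them to infinity. It suffices to show that $Q(\delta)>\alpha/m$ for large $\delta$.

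Let $B$ be the event that $|T_g|<c_m$ for some $g\in J$. Let $G\subset B$ be the event that one such statistic is below $c_m$ and the other $m-1$ statistics exceed $c_{m-1}$ in absolute value. Off $B$, the false discovery proportion equals $1(|T_e|\ge c_m)/m$, a variable with expectation $\alpha/m$. On $G$ it equals $1/(m-1)$. Therefore
\[
Q(\delta)-\frac\alpha m\ge\frac{\Pr(G)}{m(m-1)}-\frac{\Pr(B\setminus G)}{m},
\]
and it is enough to prove that $\Pr(G\mid B)\to1$ as $\delta\to\infty$.

First let $\nu<\infty$. Let $y$ be the projection of $Y/\delta$ on $\Pi$, and let $s=\sqrt\nu S/\delta$ and $\gamma=c_m/\sqrt\nu$. Since $\sqrt\nu S$ is distributed as the length of a standard normal vector, $(y,s)$ obeys the Gaussian large deviation bounds with speed $\delta^2$ and rate function
\[
I(y,s)=\tfrac12\left(\|y-(0,1)\|^2+s^2\right).
\]
The event $B$ is the union over $g\in J$ of the open sets $\{|u_g^\top y|<\gamma s\}$. On the closure of the set indexed by $g$, the rate function has the unique minimizer
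\[
y_g=(0,1)-\frac{\sin\omega_g}{1+\gamma^2}\,u_g,\qquad s_g=\frac{\gamma\sin\omega_g}{1+\gamma^2},
\]
with value $\sin^2\omega_g/\{2(1+\gamma^2)\}$. Conditional on $B$, the point $(y,s)$ therefore concentrates on the minimizers with $\omega_g\in\{\omega,\pi-\omega\}$. The two cases are mirror images, so we examine $(y_f,s_f)$.

At this point $T_f=c_m$ and $T_e=-\rho\nu/c_m<-c_{m-1}$. Since $u_e^\top y_f<0<u_f^\top y_f$, there is an $a\in(0,\omega)$ such that $(\cos x,\sin x)^\top y_f=\|y_f\|\sin(x-a)$ for all $x$. Every other $g\in J$ has $a<\omega_g-a<\pi-a$, so that $\sin(\omega_g-a)>\sin a$ and $|T_g|>|T_e|>c_{m-1}$. These strict inequalities persist in a neighborhood of $(y_f,s_f)$, within which $B$ and $G$ coincide. Hence $\Pr(G\mid B)\to1$.

Now let $\nu=\infty$. Then $T_g\sim N(\delta\sin\omega_g,1)$, so the events $\{|T_g|<c_m\}$ with $\sin\omega_g>\sin\omega$ have negligible probability relative to $B$. Conditional on $|T_f|<c_m$, the vector $y$ converges in probability to $(0,1)-(\sin\omega)u_f$. This limit has length $\rho>0$ and is orthogonal to $u_f$, and so it is not orthogonal to any other contrast in $\Pi$. All other statistics therefore diverge in absolute value. The mirror case is the same, and again $\Pr(G\mid B)\to1$.
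\end{proof}

When $\nu=\infty$ and $\rho=0$ the statistics are independent, and sharp control is the theorem of \citet{bh1995}. Together with Theorems \ref{thm:suff} and \ref{thm:nec}, this gives a complete classification.

\begin{corollary}\label{cor:iff}
BH has sharp control if and only if $c_{m-1}c_m\ge\rho\nu$.
\end{corollary}

\section{Pairwise comparisons in the one-way layout}

\subsection{The criterion in terms of sample sizes}

Consider $k\ge3$ groups with independent sample means $X_i\sim N(\mu_i,v_i)$, where $v_i=1/n_i$. The $m=k(k-1)/2$ hypotheses $\mu_i=\mu_j$ are tested with
\[
T_{ij}=\frac{X_i-X_j}{S\,d_{ij}},\qquad d_{ij}=\sqrt{v_i+v_j}.
\]
This is the model of Section 2 with $Y_i=X_i/\sqrt{v_i}$. Contrasts for disjoint pairs are uncorrelated, and the contrasts for $(i,j)$ and $(i,l)$ have correlation $v_i/(d_{ij}d_{il})$. If $n_1\le\cdots\le n_k$, then
\[
\rho=\left\{\left(1+\frac{n_1}{n_{k-1}}\right)\left(1+\frac{n_1}{n_k}\right)\right\}^{-1/2}\ge\frac12 ,
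\]
with equality for a balanced layout.

\begin{corollary}\label{cor:anova}
With known variance, sharp control fails in every one-way layout at every level. With estimated variance and $\alpha=0.05$, it fails in every layout with $\nu\ge11$. At this level it holds in every layout with $\nu\le5$, and in every balanced layout with $\nu\le9$.
\end{corollary}

\begin{proof}
The first claim follows from $\rho\nu=\infty$. For the others, recall that upper quantiles of $t_\nu$ decrease with $\nu$. Since $m\ge3$, we have $(m-1)\alpha/m>0.03$. For $\nu\ge11$ this gives $c_{m-1}c_m\le2.491\times2.201<5.5\le\rho\nu$. For $\nu\le5$ we have $c_m^2>6.6>\rho\nu$, and for $\nu\le9$ we have $c_m^2>5.1>\nu/2$.
\end{proof}

\subsection{Explicit examples}

The excess found in the proof of Theorem \ref{thm:nec} comes from a rare event, and only one hypothesis is true. The next result shows that the excess can be appreciable, and that an excess can also occur when nearly all hypotheses are true. Both examples use one noisy group to produce the strong correlation studied by \citet{reiner2007}. We write $\phi$ for the standard normal density and $\bPhi$ for its upper tail probability.

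\begin{theorem}\label{thm:examples}
Let $n_i=M^{i-1}$ and $\nu=\sum_in_i-k$, and let $\mu_1=\cdots=\mu_{k-1}=0$ and $\mu_k=\delta$, so that $m_0/m=1-2/k$. Write $z_r$ for the normal critical values. For every $\alpha\in(0,1)$:
\begin{enumerate}
\item if $\delta=2z_1$, then $\lim_{M\to\infty}\FDR>\alpha m_0/m$;
\item if $k=3$ and $\delta=z_2+z_3$, then $\lim_{M\to\infty}\FDR=7\alpha/18-\bPhi(z_2+2z_3)/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi_i=\sqrt{n_i}(X_i-\mu_i)$. As $M\to\infty$ we have $c_r\to z_r$ and, in probability, $T_{ij}\to\xi_i$ for $i<j<k$, $T_{1k}\to\xi_1-\delta$ and $|T_{ik}|\to\infty$ for $1<i<k$. The finite limits have continuous distributions, so the FDR converges to that of the limiting statistics.

The true hypotheses form blocks indexed by $i$. Block $i$ has $k-1-i$ members, all with statistic $\xi_i$. Let $R^{(i)}$ be the number of rejections when the statistics of block $i$ are set to infinity. As in \eqref{eq:decomp}, each member contributes $\E[1(|\xi_i|\ge z_{R^{(i)}})/R^{(i)}]$. For $i\ge2$ this equals $\alpha/m$, because $R^{(i)}$ is independent of $\xi_i$.

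For $i=1$, let $R^*\ge R^{(1)}$ be the count when $|T_{1k}|$ is also set to infinity. Using $R^*$ in place of $R^{(1)}$ would again give $\alpha/m$. Let $\delta=2z_1$. If $|\xi_1-\delta|\ge z_1$ then $R^{(1)}=R^*$. Otherwise $\xi_1>z_1$, and the block is rejected under either count. Finally, $R^{(1)}<R^*$ when $|\xi_1-\delta|<z_m$, which has positive probability. This proves the first claim.

For the second, the false discovery proportion equals $1(|\xi_1|\ge z_3)/3$ except when $z_2<\xi_1<z_2+2z_3$, where it is $1/2$ instead of $1/3$. Since $\bPhi(z_2)=\alpha/3$, the formula follows.
\end{proof}

For example, an analyst who knew that only one of three hypotheses was true might run BH at level $0.15$ in order to obtain an FDR of $0.05$. In the second example the limiting FDR of this procedure is $0.058$.

\section{Error rates at small levels}

In this section the variance is known. The failures described above occur when a false rejection moves a sample mean $X_i$ toward a distant group $l$, so that the correct rejection of $(i,l)$ is lost. The one-way layout limits the damage, because group $l$ remains significantly different from the groups that $X_i$ has moved away from. At small levels this observation determines the worst case.

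Let $\Lambda_k(\alpha)$ be the supremum of $\FDR/(\alpha m_0/m)$ over all sample sizes and all means with $m_0\ge1$.

\begin{theorem}\label{thm:ratio}
For every $k\ge3$,
\[
1+\frac12\sum_{r=k}^{2k-3}\frac1r\ \le\ \liminf_{\alpha\to0}\Lambda_k(\alpha)\ \le\ \limsup_{\alpha\to0}\Lambda_k(\alpha)\ \le\ 1+\frac12\log\frac{2k-3}{k-1}.
\]
Both bounds tend to $1+\frac12\log2\approx1.347$ as $k\to\infty$.
\end{theorem}

A ratio of this size would violate nominal control if it occurred with $m_0/m$ close to one. The next result shows that at small levels it does not.

\begin{theorem}\label{thm:nominal}
For every $k\ge3$ there is an $\alpha_k>0$ such that $\FDR\le\alpha$ for all $\alpha\le\alpha_k$, all sample sizes and all means.
\end{theorem}

Proofs are given in Appendix \ref{app:B}. Uniformity in the sample sizes requires care, since the bound $\alpha$ is approached when all means are equal and $n_i=M^{i-1}$ with $M\to\infty$.

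\section{Discussion}

The inequality $\FDR\le\alpha m_0/m$ is the form in which the validity of BH is usually stated. For two-sided $t$-tests in a normal linear model, we have shown that it is equivalent to the single condition $c_{m-1}c_m\ge\rho\nu$. For pairwise comparisons at the 5\% level this condition fails once there are eleven error degrees of freedom. Consequently, no dependence condition that implies \eqref{eq:sharp} can cover these experiments. Any proof of nominal control for them has to use the margin $\alpha(m-m_0)/m$ left by the false hypotheses, as the proof of Theorem \ref{thm:nominal} does.

Our results on nominal control fall short of a full answer. Theorem \ref{thm:suff} gives it for any number of groups, but only when $\nu$ is small relative to the critical values. Theorem \ref{thm:nominal} gives it for all sample sizes, but the threshold produced by our proof depends on $k$ and is far below conventional levels. We have neither a proof nor a counterexample for general layouts at $\alpha=0.05$. The obstacle is that the loss of one rejection raises the BH threshold, which can cause the loss of many others. Such cascades can be controlled when $k$ is fixed and $\alpha$ is small, but we have not bounded their effect uniformly in $k$.

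\appendix

\section{Auxiliary results}\label{app:A}

Throughout the appendices the variance is known, $k$ is fixed, and $t=c_m\to\infty$ as $\alpha\to0$. All $o(\cdot)$ and $O(\cdot)$ terms are uniform in the means and sample sizes.

\begin{lemma}\label{lem:mills}
For $z>0$ and $x\ge0$ we have $\bPhi(z+x)\le e^{-zx}\bPhi(z)$. If $Z\sim N(0,1)$ then $\E[Z-t\mid Z\ge t]\le1/t$. For each $r$, $t(c_r-t)\to\log(m/r)$.
\end{lemma}

\begin{proof}
The Mills ratio inequalities state that $z<\phi(z)/\bPhi(z)<z+1/z$. Integrating the lower bound gives the first claim, and integrating the first claim gives the second. The third follows from $\log(m/r)=\int_t^{c_r}\phi(z)/\bPhi(z)\,dz$.
\end{proof}

For a true hypothesis $e$, the statistic $Z=T_e$ is standard normal and independent of $Y^\perp=Y-Zu_e$. With $Y^\perp$ held fixed, each other statistic is an affine function $T_f(z)=\rho_fz+u_f^\top Y^\perp$ of the value $z$ of $Z$, where $\rho_f=u_e^\top u_f$. For fixed $z$, the variable $T_f(z)$ is normal with variance $1-\rho_f^2$. Define
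\[
w_e^+=\frac{2m}{\alpha}\int_t^\infty\frac{1(z\ge c_{R_e(z)})}{R_e(z)}\,\phi(z)\,dz\ \le\ m,
\]
and define $w_e^-$ in the same way from the lower tail. By \eqref{eq:decomp},
\begin{equation}\label{eq:w}
\FDR=\frac{\alpha}{2m}\sum_{e:\,H_e\text{ true}}\E[w_e^++w_e^-].
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\epsilon=t^{-1/2}$, and let $a_i$ be the number of groups $h$ with $\mu_h=\mu_i$ and $v_h\le\epsilon v_i$. Let $e=(i,j)$ be a true hypothesis with $v_j\le v_i$. If $v_j>\epsilon v_i$, then $\E[w_e^++w_e^-]\le2+o(1)$. Otherwise,
\[
\E[w_e^++w_e^-]\le2+\min\left\{\log\frac{2k-3}{k-1},\ \frac1{a_i}\right\}+o(1).
\]
\end{lemma}

\begin{proof}
Normalize so that $v_i=1$ and $\mu_i=\mu_j=0$. Call a group $l$ \emph{precise} if $v_l\le\epsilon$. Call a comparison $f\ne e$ \emph{linked} if $f=(i,l)$ with both $j$ and $l$ precise. A linked comparison has slope $\rho_f\ge1/(1+\epsilon)$. Any other comparison has $\rho_f^2\le\max\{1/2,1/(1+\epsilon)\}$, and so $1-\rho_f^2\ge\epsilon/2$.

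Let $\bar X=(v_jX_i+X_j)/(1+v_j)$, so that $X_i=\bar X+Z/d_{ij}$ and $X_j=\bar X-v_jZ/d_{ij}$. Fixing $Y^\perp$ fixes $\bar X$ and the remaining sample means. Consider the event on $Y^\perp$ that
\begin{itemize}
\item $\bigl||T_f(\pm t)|-t\bigr|>2\epsilon$ for every $f\ne e$ that is not linked, and
\item $|\bar X|\le\sqrt t$, and $|X_h|\le\sqrt t$ for every precise $h\ne j$ with $\mu_h=0$.
\end{itemize}
The first condition fails with probability $O(\sqrt\epsilon)$ and the second with probability $o(1)$. Since $w_e^\pm\le m$, we may restrict attention to this event.

By Lemma \ref{lem:mills}, $c_1<t+\epsilon$ for small $\alpha$, and the range $z>t+\epsilon$ contributes $o(1)$ to $w_e^+$. On the window $t\le z\le t+\epsilon$, each comparison $f\ne e$ is of one of four types. It is \emph{rising} if it is linked and $|T_f(t)-t|\le2\epsilon$, and \emph{falling} if it is linked and $|T_f(t)+t|\le2\epsilon$. Otherwise either $|T_f|>c_1$ throughout the window, in which case we call it \emph{secure}, or $|T_f|<c_m$ throughout the window. Let $b_+$ be the number of falling comparisons and $s_+-1$ the number of secure ones.

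Let $z_1$ be the smallest $z\ge t$ with $z\ge c_{R_e(z)}$. It exists because the set of such $z$ is closed and contains $c_1$. Let $r=R_e(z_1)$, let $F$ be the number of rising statistics that are at least $c_r$ at $z_1$, and let $r'=\min(r,s_++F)$. Since $r\le s_++F+b_+$, we have $r/r'\le1+b_+/s_+$. Put
\[
z_2=z_1+(1+\epsilon)(c_{r'}-c_r)\ge c_{r'}.
\]
For $z\ge z_2$ in the window, these $F$ statistics are at least $c_{r'}$, and so $R_e(z)\ge r'$. This range contributes at most $(2m/\alpha)\bPhi(c_{r'})/r'=1$ to $w_e^+$.

On $[z_1,z_2]$ we use the fact that $z\ge c_{R_e(z)}$ implies $R_e(z)\ge2m\bPhi(z)/\alpha$. The contribution of this range is thus at most $\int_{z_1}^{z_2}\phi(z)/\bPhi(z)\,dz=\log(r/r')+o(1)$. Therefore
\begin{equation}\label{eq:wplus}
w_e^+\le1+\log(1+b_+/s_+)+o(1).
\end{equation}
The same bound holds for $w_e^-$, with counts $b_-$ and $s_-$ defined from the lower tail. If $j$ is not precise then $b_+=b_-=0$, which proves the first claim.

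Now let $j$ be precise. On the upper window $X_i=t+o(t)$, and the $a_i$ precise groups with mean zero lie at $o(t)$. The $b_+$ groups that give falling comparisons in the upper tail lie at $2t+o(t)$, and the $b_-$ groups that do so in the lower tail lie at $-2t+o(t)$. All groups in these three classes are precise. Hence every comparison between two different classes is secure, and the same is true on the lower window. With $b=b_++b_-\le k-2$ and $p=b_+b_-$, we obtain
\[
s_\pm\ge1+a_ib+p .
\]
The two logarithms from \eqref{eq:wplus} therefore sum to at most $b/(1+a_ib)<1/a_i$. Also, with $s=1+b+p\le s_\pm$,
\[
\left(1+\frac{b_+}{s}\right)\left(1+\frac{b_-}{s}\right)=1+\frac bs+\frac p{s^2}\le1+\frac b{b+1}\le\frac{2k-3}{k-1}.
\]
The first inequality is equivalent to $p(b+1)\le bsp$, which holds because either $p=0$ or $b\ge2$.
\end{proof}

\section{Proofs of main results}\label{app:B}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
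The upper bound follows from \eqref{eq:w} and Lemma \ref{lem:pair}.

For the lower bound, take $n_1=1$ and $n_2=\cdots=n_k=\lceil t^3\rceil$. Let $\mu_1=\mu_2=0$, and give the other $k-2$ groups the distinct means $c_{r-1}+c_r$, for $r=k,\ldots,2k-3$. Then $e=(1,2)$ is the only true hypothesis.

The event that $\sqrt{n_l}\,|X_l-\mu_l|\le t^{1/4}$ for all $l\ge2$ is independent of $X_1$ and has probability tending to one. Also $\Pr(|X_1|>t+1)=o(\alpha)$. On this event, and for $|X_1|\le t+1$, the statistics behave as follows:
\begin{itemize}
\item $T_{12}=X_1+o(1/t)$.
\item The $k-2$ comparisons of group 2 with groups $3,\ldots,k$ exceed $c_1$ in absolute value.
\item The means of groups $3,\ldots,k$ differ by $O(1/t)$, so the comparisons among them are $O(\sqrt t)$ and lie below $c_m$ in absolute value.
\item The comparison of group 1 with the group of mean $c_{r-1}+c_r$ has absolute value $c_{r-1}+c_r-X_1+o(1/t)$, and these values decrease with $r$.
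\end{itemize}
Exclude the values of $X_1$ within $o(1/t)$ of some $\pm c_r$, which have probability $o(\alpha)$. Then $R_e$ is the largest $r\in\{k,\ldots,2k-3\}$ with $X_1<c_{r-1}$, or is $k-1$ if there is no such $r$.

Consequently $H_e$ is rejected with $R=2k-3$ when $X_1<-c_{2k-3}$, with $R=r$ when $c_r<X_1<c_{r-1}$ and $k\le r\le2k-3$, and with $R=k-1$ when $X_1>c_{k-1}$. Adding these contributions gives
\[
\FDR\ge\frac{\alpha}{2m}\left\{1+\sum_{r=k}^{2k-3}\frac1r+1+o(1)\right\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nominal}]
Suppose first that the means are not all equal, so that $m-m_0\ge k-1$. For each $i$ there are $a_i$ true hypotheses to which the second bound of Lemma \ref{lem:pair} applies, and $a_i=0$ for a group of smallest variance. By \eqref{eq:w},
\[
\FDR\le\frac\alpha m\left\{m_0+\frac{k-1}2+o(1)\right\},
\]
which is less than $\alpha$ when $\alpha$ is small.

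Now suppose all means are equal. By symmetry $\E[w_e^+]=\E[w_e^-]$, so we must show that $\sum_e\E[w_e^+]\le m$. Order the groups so that $v_1\ge\cdots\ge v_k$, and let
\[
\beta^2=\max_{i\le k-2}v_{i+1}/v_i\in(0,1].
\]
Below, $C$ and $C'$ denote positive constants that depend only on $k$ and may change from line to line.

For $z\ge t$, let $\tilde R_e(z)$ be the value of $R_e$ when each $|T_f(z)|$ is replaced by $\max\{|T_f(t)|,|T_f(z)|\}$. Define $\tilde w_e$ by using $\tilde R_e$ in the formula for $w_e^+$. Since $|T_f(z)|$ is convex in $z$, the function $\tilde R_e$ is nondecreasing. Let $z_0\le c_1$ be the smallest $z\ge t$ with $z\ge c_{\tilde R_e(z)}$, and let $r_0=\tilde R_e(z_0)$. Then
\begin{equation}\label{eq:tilde}
\tilde w_e=\frac{2m}\alpha\int_{z_0}^\infty\frac{\phi(z)}{\tilde R_e(z)}\,dz\le\frac{\bPhi(z_0)}{\bPhi(c_{r_0})}\le1 .
\end{equation}
We show that the error from this replacement is smaller than the amount by which one of the $\E[\tilde w_e]$ falls below one.

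\emph{The error.} Orient each $f$ so that $\rho_f\ge0$. The counts $R_e(z)$ and $\tilde R_e(z)$ can differ only if $T_f(t)\le-c_r<T_f(z)$ for some $f$ and $r$. This requires $T_f(t)\sim N(\rho_ft,1-\rho_f^2)$ to lie in an interval of length $\rho_f(z-t)$ to the left of $-t$. Let $\lambda_f=\{(1+\rho_f)/(1-\rho_f)\}^{1/2}\ge1$. On that interval the density of $T_f(t)$ is at most $\lambda_f\phi(t\lambda_f)$. Lemma \ref{lem:mills} then gives
\[
\E[w_e^+-\tilde w_e]\le m\Pr\{R_e(Z)\ne\tilde R_e(Z)\mid Z\ge t\}\le\frac{m^2}{t}\sum_{f\ne e}\rho_f\lambda_f\phi(t\lambda_f).
\]
Only comparisons that share a group with $e$ contribute. If the shared group has the smallest index of the three groups involved, then $\rho_f\ge1/(1+\beta^2)$, and so $1/\lambda_f\le\beta$. Otherwise $\rho_f\le\beta$. In both cases $\rho_f/\lambda_f\le\beta$. For $t^2\ge2$ the function $\lambda^2\phi(t\lambda)$ decreases on $\lambda\ge1$, and hence
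\begin{equation}\label{eq:loss}
\sum_e\E[w_e^+-\tilde w_e]\le C\beta\,e^{-t^2/2}/t .
\end{equation}

\emph{The deficit.} Let $i\le k-2$ attain the maximum that defines $\beta$, and take $e=(i,i+1)$ and $f=(i,i+2)$. Then $\rho_f\ge1/2$ and $\beta^2/2\le1-\rho_f^2\le2\beta^2$. Let $\Delta=\min(\beta,1/t)$, and let $D$ be the event $t-2\Delta\le T_f(t)\le t-\Delta$. Since
\[
\frac{\{(1-\rho_f)t+2\Delta\}^2}{2(1-\rho_f^2)}\le\frac{t^2}6+6,
\]
we have $\Pr(D)\ge C'(\Delta/\beta)e^{-t^2/6}$.

On $D$ we have $0<T_f(z)\le z-\Delta$ for all $z\ge t$. We also have $T_f(z)\ge c_1$ for all $z\ge z^*$, where $z^*=t+2(c_1-t+2\Delta)\ge z_0$ satisfies $z^*=t+O(1/t)$. There are two cases.
\begin{itemize}
\item If $T_f(z_0)\ge c_{r_0}$, then $z_0\ge c_{r_0}+\Delta$. By \eqref{eq:tilde} and Lemma \ref{lem:mills}, $\tilde w_e\le e^{-t\Delta}$.
\item Otherwise, $f$ is not among the $r_0-1$ statistics counted at $z_0$, so $\tilde R_e(z)\ge r_0+1$ for $z\ge z^*$. Then
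\[
\tilde w_e\le1-\frac{2m}{\alpha}\,\frac{\bPhi(z^*)}{r_0(r_0+1)}\le1-C'.
\]
\end{itemize}
Since $t\Delta\le1$, in both cases $1-\tilde w_e\ge C't\Delta$. Finally, $t\Delta^2/\beta=\min\{t\beta,1/(t\beta)\}\ge\beta/t$, and so
\begin{equation}\label{eq:gain}
1-\E[\tilde w_e]\ge C'\beta\,e^{-t^2/6}/t .
\end{equation}

The factor $\beta$ appears in both \eqref{eq:loss} and \eqref{eq:gain}. The deficit therefore exceeds the total error once $t$ is larger than a constant that depends only on $k$. With \eqref{eq:tilde} for the remaining hypotheses, this gives $\sum_e\E[w_e^+]\le m$.
\end{proof}

\end{document}
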